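\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Shellable normal forms \\ and Alexander duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boros, Crama, Ekin, Hammer, Ibaraki, and Kogan stated that if a Boolean
function of $n$ variables has a shellable disjunctive normal form with $m$
terms, then its dual has one with at most $nm$ terms. The proof was found
to be flawed, and Crama and Hammer posed the statement as an open problem.
We disprove it. Indeed, no bound $n^{c}m^{\gamma}$ with $\gamma<8/7$ holds,
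even for the forms that come from pure shellable complexes. The obstruction
is a complex in which every vertex is a shedding vertex. We also show that
shellable forms can be superpolynomially longer than orthogonal ones.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a set of $n$ variables, and identify a truth assignment with the
set of variables that it makes true. A function $f\colon2^{V}\to\{0,1\}$ is
\emph{positive} if it preserves order. A (positive) \emph{disjunctive
normal form}, or \emph{DNF}, of $f$ is a list of \emph{terms}
$I_{1},\dots,I_{m}\subseteq V$ such that $f(X)=1$ exactly when $X$ contains
a term. The DNF is \emph{shellable} if its terms can be numbered so that
\begin{equation}\label{eq:shell}
\text{for all }l<k\text{ there are }h<k\text{ and }v\in I_{l}\text{ with }
I_{h}\setminus I_{k}=\{v\}.
\end{equation}
The \emph{dual} of $f$ is the positive function
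$f^{d}(X)=1-f(V\setminus X)$.

Ball and Provan \cite{BP} studied shellable forms in reliability theory,
where they allow the probability that $f=1$ to be computed quickly. Boros,
Crama, Ekin, Hammer, Ibaraki, and Kogan \cite{BCEHIK} showed that every
positive function has a shellable DNF, and that from one with $m$ terms we
can compute a DNF of the dual with at most $nm$ terms. They stated further
that the dual has a \emph{shellable} DNF with at most $nm$ terms. Crama and
Hammer \cite[Chapter 7]{CH} report that the proof of this stronger claim is
flawed, and ask for a proof or a disproof.

In this paper we give a disproof. In Section 2, we explain why the claim
holds in the vertex decomposable case, and isolate the obstruction that we
will use against it. In Section 3, we find the obstruction on $8$ vertices,
in the dunce hat. In Section 4, we amplify this example to obtain:

\begin{thm}\label{thm:main}
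\emph{(Main Theorem)} Let $t\geq j\geq4$. There is a positive function $f$
of $n=8t$ variables such that
\begin{enumerate}
\item $f$ has a shellable DNF in which every term has exactly $7j$
variables, and which therefore has $m\leq\binom{n}{7j}$ terms, while
\item every shellable DNF of $f^{d}$ has at least
$\binom{t}{j}^{8}\big/(t-j+1)^{5}$ terms.
\end{enumerate}
\end{thm}

For fixed $j$ these two bounds have orders $n^{7j}$ and $n^{8j-5}$, so the
claim fails when $j\geq7$ and $n$ is large. In Section 5, we work out the
size of the gap, and translate it to Alexander duals and monomial ideals.
In Section 6, we separate shellable forms from orthogonal ones. Section 7
gives a quasi-polynomial upper bound for the dual. We do not decide whether
there is a polynomial one.

\begin{note}
As in \cite{BCEHIK,CH}, one term of a DNF may contain another. If none
does, then \eqref{eq:shell} says that the sets $V\setminus I_{k}$ are the
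facets of a shellable complex in the sense of Bj\"orner and Wachs
\cite{BW}. The DNF in Part (1) is of this restricted kind. The lower bound
in Part (2) allows redundant terms.
\end{note}

\subsection{Filtrations}

An \emph{interval} is a family $[R,T]=\{X:R\subseteq X\subseteq T\}$, where
$R\subseteq T\subseteq V$. We call $R$ its \emph{bottom} and $T$ its
\emph{top}. A partition $\cA_{1},\dots,\cA_{p}$ of a family
$\cA\subseteq2^{V}$ is \emph{increasing} if
\[
X\in\cA_{i},\quad Y\in\cA_{k},\quad X\subseteq Y\quad\implies\quad i\leq k.
\]
A \emph{filtration} of $\cA$ is an increasing partition into intervals, and
$\lambda(\cA)$ denotes the least length of a filtration. For families on
disjoint ground sets, put
$\cA\times\cB=\{X\cup Y:X\in\cA,\ Y\in\cB\}$.

Three operations follow at once from the definition.
\begin{itemize}
\item \emph{Refinement.} Concatenating filtrations of the parts of an
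increasing partition gives a filtration.
\item \emph{Product.} Given filtrations of $\cA$ and $\cB$, the products of
their intervals, in lexicographic order, form a filtration of
$\cA\times\cB$.
\item \emph{Restriction.} Given a filtration of $\cA$ and a set
$A\subseteq V$, replace each $[R,T]$ having $R\subseteq A$ by
$[R,T\cap A]$, and discard the other intervals. The result is a filtration
of $\cA\cap2^{A}$.
\end{itemize}

\subsection{True sets and false sets}

For positive $f$, write $U(f)=f^{-1}(1)$ and $\Delta(f)=f^{-1}(0)$. The
first family is closed under supersets. The second is a simplicial complex,
whose Alexander dual is $\Delta(f^{d})$. We will use the following
standard description of shellability.

\begin{lem}\label{lem:dictionary}
A list $I_{1},\dots,I_{m}$ is a DNF of $f$ satisfying \eqref{eq:shell} if
and only if $I_{m},\dots,I_{1}$ are the bottoms of a filtration of $U(f)$.
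Hence the shortest shellable DNFs of $f$ and of $f^{d}$ have
$\lambda(U(f))$ and $\lambda(\Delta(f))$ terms, respectively.
\end{lem}

\begin{proof}
Let $U_{k}$ consist of the sets containing one of $I_{1},\dots,I_{k}$.
Suppose that \eqref{eq:shell} holds, and let $S_{k}$ be the set of $v$ with
$I_{h}\setminus I_{k}=\{v\}$ for some $h<k$. A superset of $I_{k}$ contains
an earlier term exactly when it meets $S_{k}$, so
$U_{k}\setminus U_{k-1}=[I_{k},V\setminus S_{k}]$. Each $U_{k}$ is closed
under supersets, so these intervals in reverse order form a filtration.

Conversely, let $[I_{m},T_{m}],\dots,[I_{1},T_{1}]$ be a filtration of
$U(f)$. The union of the last $k$ intervals is closed under supersets, and
thus equals $U_{k}$. Let $l<k$. Since $T_{k}\notin U_{k-1}$, we may choose
$v\in I_{l}\setminus T_{k}$. Then $I_{k}\cup\{v\}$ lies in $U_{k-1}$ and
$I_{k}$ does not, which gives \eqref{eq:shell}.

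Finally, taking complements and reversing the order turns filtrations of
$\Delta(f)$ into filtrations of $U(f^{d})$, and vice versa.
\end{proof}

\section{Decision trees and shedding vertices}

A vertex $v$ of a complex $\Delta$ is a \emph{shedding vertex} if, for each
facet $F$ containing $v$, the face $F\setminus\{v\}$ lies in a second
facet. The \emph{vertex decomposable} complexes \cite{PB,BW} are the
simplices, together with the complexes having a shedding vertex whose link
and deletion are vertex decomposable.

A vertex decomposition is a kind of decision tree, and for decision trees
the claimed bound is true. The connection between such trees and
shellability appears in work of Takenaga, Nakajima, and Yajima \cite{TNY}.

\begin{lem}\label{lem:tree}
If a decision tree for $f$ has $p\geq1$ false leaves, then
$\lambda(\Delta(f))\leq p$ and $\lambda(U(f))\leq np$.
\end{lem}

\begin{proof}
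We may assume that the tree never repeats a query, and stops once the value
of $f$ is determined. The inputs reaching a leaf form an interval. List the
leaves with the $0$-branch first at each node. If $X\subseteq Y$ reach
different leaves, then $X$ takes the $0$-branch where their paths separate,
so this list is a filtration of $2^{V}$. It restricts to filtrations of
$\Delta(f)$ and $U(f)$. Every internal node lies on a path to a false leaf,
so there are at most $np$ internal nodes. Each of them has at most one true
leaf as a child.
\end{proof}

\begin{cor}
Let $f$ have $m\geq1$ minimal true sets, and suppose that their complements
are the facets of a vertex decomposable complex. Then $f^{d}$ has a
shellable DNF with at most $nm$ terms.
\end{cor}

\begin{proof}
The complex in question is $\Delta(f^{d})$. Querying a shedding vertex
divides its facets into those of the deletion and those of the link. A
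simplex has a decision tree with one false leaf. By induction $f^{d}$ has a
tree with $m$ false leaves, and Lemmas \ref{lem:dictionary} and
\ref{lem:tree} apply.
\end{proof}

On the other hand, if every vertex is a shedding vertex, then a filtration
must contain an interval with a very large bottom. We need a version of
this fact for a subfamily of the facets.

\begin{lem}\label{lem:obstruction}
Let $\cZ$ be a nonempty set of facets of a complex $\Delta$. Suppose that
for every $F\in\cZ$ and $v\in F$, the face $F\setminus\{v\}$ lies in a
second member of $\cZ$. Then in every filtration of $\Delta$, some member
of $\cZ$ is the bottom of an interval.
\end{lem}

\begin{proof}
Consider the last interval that meets $\cZ$. As $\cZ$ consists of facets,
this interval is $[R,F]$ for some $F\in\cZ$. Suppose that
$v\in F\setminus R$, and let $F'\neq F$ be a member of $\cZ$ containing
$F\setminus\{v\}$. Since $F\setminus\{v\}\in[R,F]$, the interval containing
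$F'$ is not earlier than $[R,F]$. By our choice, neither is it later. Thus
$F'\subseteq F$, which is impossible for distinct facets. Hence $R=F$.
\end{proof}

\section{The dunce hat}

Let $D$ be the complex on $[8]=\{1,\dots,8\}$ with facets
\begin{gather*}
124,\ 127,\ 128,\ 134,\ 135,\ 136,\ 156,\ 178,\ 235,\\
237,\ 238,\ 245,\ 348,\ 367,\ 456,\ 468,\ 678.
\end{gather*}
This is a triangulation of Zeeman's dunce hat \cite{Z}. The edges $12$,
$13$, and $23$ lie in three triangles each, and the other $21$ edges lie in
two. So every vertex of $D$ is a shedding vertex, and every filtration of
$D$ has an interval with just one member.

The non-faces behave differently, because the simplex on $8$ vertices
collapses onto a dunce hat. This is known from work of Benedetti and Lutz
\cite{BL}; see also Lofano and Newman \cite{LN}. We verify the form that we
need directly.

\begin{lem}\label{lem:dunce}
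The family $2^{[8]}\setminus D$ has a filtration in which every interval
$[R,T]$ has $R\neq T$.
\end{lem}

\begin{proof}
Add the following intervals to $D$, in order:
\begin{gather*}
[278,1278],\ [378,2378],\ [368,3678],\ [346,3468],\ [356,1356],\\
[345,3456],\ [234,2345],\ [123,1234],\ [137,1237],\ [138,12378].
\end{gather*}
When $[R,T]$ is added, $R$ is not yet a face, but $T\setminus\{v\}$ is a
face for each of the three vertices $v\in R$. Thus each interval consists
of new faces, and each step produces a simplicial complex. The final
complex $\Gamma$ has facets
\[
12378,\ 1234,\ 1356,\ 2345,\ 3456,\ 3468,\ 3678.
\]
These all contain $3$, so the non-faces of $\Gamma$ fall into intervals
$[X,X\cup\{3\}]$ with $3\notin X$. Appending these in order of increasing
$|X|$ completes the filtration.
\end{proof}

\begin{rem}
The dunce hat has been used for related purposes before. Matou\v{s}ek and
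Tancer \cite{MT} use its joins to separate $d$-collapsibility from the
Leray property. Closest to our setting, Benedetti and Bolognini \cite{BB}
construct complexes that are not ridge-chordal, but whose clique complexes
have shellable Alexander duals. Those results say that certain
decompositions do not exist. In our problem a filtration always exists, and
we must show that it is long. We do so by replacing each vertex with a
block of variables. A replacement of vertices by classes also occurs in
Oh's work \cite{Oh} on completing shellings.
\end{rem}

\section{Proof of main theorem}

The next lemma will let us give all terms the same size.

\begin{lem}\label{lem:truncate}
If $r\geq|R|$, then $\{X\in[R,T]:|X|\geq r\}$ has a (possibly empty)
filtration in which every bottom has size $r$.
\end{lem}

\begin{proof}
The case $r=|R|$ is trivial. Otherwise, label the elements of
$T\setminus R$ by $1,\dots,s$. Classify the sets $X$ by the set $J$ of the
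$r-|R|$ smallest elements of $X\setminus R$. The class of $J$ is the
interval
\[
[R\cup J,\ R\cup J\cup\{\max J+1,\dots,s\}].
\]
Enlarging $X$ either preserves $J$ or lowers the sum of its elements. So
listing the classes in decreasing order of this sum gives a filtration.
\end{proof}

Now fix $t\geq j\geq4$, and let $V$ be the disjoint union of blocks
$B_{1},\dots,B_{8}$, each of size $t$. Define an order preserving map
$\pi\colon2^{V}\to2^{[8]}$ by
\[
\pi(X)=\{i:|X\cap B_{i}|\geq j\},
\]
and a positive function $f$ by
\begin{equation}\label{eq:f}
f(X)=1\quad\iff\quad\pi(X)\notin D\ \text{ and }\ |X|\geq7j.
\end{equation}

\begin{lem}\label{lem:preimage}
If $R\subsetneq T\subseteq[8]$, then $\pi^{-1}([R,T])$ has a filtration in
which every bottom has size at most $7j$.
\end{lem}

\begin{proof}
The preimage is a product $\cA_{1}\times\dots\times\cA_{8}$, with
$\cA_{i}\subseteq2^{B_{i}}$. We filter each factor.

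If $i\in R$, then $\cA_{i}$ consists of the sets of size at least $j$, and
Lemma \ref{lem:truncate} gives a filtration with bottoms of size $j$. If
$i\notin T$, then $\cA_{i}$ consists of the sets of size less than $j$. We
make each of these an interval by itself, and order them by size. If
$i\in T\setminus R$, then $\cA_{i}$ is the single interval
$[\emptyset,B_{i}]$.

The last case occurs at least once, so a bottom of the product filtration
meets at most $7$ blocks, each in at most $j$ elements.
\end{proof}

For the lower bound, we find many copies of the obstruction inside
$\Delta(f)$. Call $A\subseteq V$ a \emph{frame} if each
$A_{i}=A\cap B_{i}$ has exactly $j$ elements. Given a frame $A$, let
$\cZ_{A}$ consist of all sets
\begin{equation}\label{eq:facet}
F=A\setminus\{y_{i}:i\in[8]\setminus\tau\},
\end{equation}
where $\tau$ is a triangle of $D$ and $y_{i}\in A_{i}$ for each of the five
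indices $i\notin\tau$.

\begin{lem}\label{lem:frame}
For every filtration of $\Delta(f)$ and every frame $A$, some member of
$\cZ_{A}$ is the bottom of an interval.
\end{lem}

\begin{proof}
Let $F$ be as in \eqref{eq:facet}. Then $\pi(F)=\tau$, so $f(F)=0$. For
$i\notin\tau$, we have $\pi(F\cup\{y_{i}\})=\tau\cup\{i\}\notin D$ and
$|F\cup\{y_{i}\}|=8j-4\geq7j$, so $f(F\cup\{y_{i}\})=1$. Thus $\cZ_{A}$ is
a set of facets of the complex $\Delta(f)\cap2^{A}$.

Let $v\in F$, say $v\in A_{i}$. If $i\notin\tau$, then
$(F\setminus\{v\})\cup\{y_{i}\}$ is a second member of $\cZ_{A}$. If
$i\in\tau$, then the edge $\tau\setminus\{i\}$ lies in another triangle
$(\tau\setminus\{i\})\cup\{k\}$ of $D$, and
$(F\setminus\{v\})\cup\{y_{k}\}$ is a second member of $\cZ_{A}$.

Lemma \ref{lem:obstruction} therefore applies to the restriction of our
filtration to $A$. Every bottom of the restricted filtration is a bottom of
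the original one.
\end{proof}

\begin{proof}
\emph{(Of Theorem \ref{thm:main})} Take $f$ as in \eqref{eq:f}. Since $\pi$
preserves order, the preimages of the intervals of Lemma \ref{lem:dunce}
form an increasing partition of $\{X:\pi(X)\notin D\}$. By Lemma
\ref{lem:preimage}, it refines to a filtration with bottoms of size at most
$7j$. Deleting all sets of size less than $7j$ leaves an increasing
partition of $U(f)$. By Lemma \ref{lem:truncate}, this refines to a
filtration with bottoms of size exactly $7j$. The bottoms are distinct, and
Lemma \ref{lem:dictionary} gives Part (1).

Next consider any filtration of $\Delta(f)$. There are $\binom{t}{j}^{8}$
frames, and by Lemma \ref{lem:frame} each frame $A$ has a bottom in
$\cZ_{A}$. A set $F\in\cZ_{A}$ meets three blocks in $j$ elements and five
blocks in $j-1$ elements, and $A$ is obtained by adding an element in each
of those five. So a given $F$ belongs to $\cZ_{A}$ for at most
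$(t-j+1)^{5}$ frames. It follows that
\[
\lambda(\Delta(f))\geq\binom{t}{j}^{8}\Big/(t-j+1)^{5},
\]
which by Lemma \ref{lem:dictionary} is Part (2).
\end{proof}

\section{Applications}

\subsection{The size of the gap}

We may either fix $j$, or let it grow with $t$.

\begin{cor}\label{cor:gap}
~
\begin{enumerate}
\item For any constants $c\geq0$ and $0\leq\gamma<8/7$, there is a function
of $n$ variables having a shellable DNF with $m$ terms, whose dual has no
shellable DNF with at most $n^{c}m^{\gamma}$ terms.
\item For each multiple $n\geq64$ of $16$, there is a function of $n$
variables having a shellable DNF with at most $1.985^{n}$ terms, such that
every shellable DNF of its dual has at least $2^{n}/n^{9}$ terms.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), fix $j\geq4$ with $8j-5>c+7j\gamma$ and take $t$ large. For (2),
take $t=2j$, so that $n=16j$. With $H$ the binary entropy function, we have
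$\binom{n}{7j}\leq2^{H(7/16)n}<1.985^{n}$. Since
$\binom{2j}{j}\geq4^{j}/(2\sqrt{j})$, the lower bound of Theorem
\ref{thm:main} is at least $2^{n}/\bigl(256j^{4}(j+1)^{5}\bigr)$, which
exceeds $2^{n}/n^{9}$.
\end{proof}

By Lemma \ref{lem:tree}, the same lower bounds hold for the number of false
leaves in any decision tree for $f$.

\subsection{Alexander duals and prime filtrations}

The terms in Theorem \ref{thm:main} (1) all have one size, so
$\Delta(f^{d})$ is a pure shellable complex with $m$ facets. Equivalently,
the Stanley--Reisner ideal $I\subseteq S=\Bbbk[x_{v}:v\in V]$ of its
Alexander dual $\Delta(f)$ is generated in one degree and has linear
quotients.

A \emph{prime filtration} of $S/I$ of length $p$ is a chain
$I=J_{0}\subset\dots\subset J_{p}=S$, where $J_{i}=J_{i-1}+(u_{i})$ for a
monomial $u_{i}$, and $J_{i-1}:u_{i}$ is prime. Dress \cite{Dr} related
such chains to shellings.

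\begin{cor}
For fixed $j\geq4$ and $n=8t\to\infty$, there are squarefree monomial
ideals $I$ in $n$ variables with linear quotients and $O(n^{7j})$
generators, all of degree $7j$, such that every prime filtration of $S/I$
has length $\Omega(n^{8j-5})$.
\end{cor}

\begin{proof}
The monomials of $J_{i}\setminus J_{i-1}$ are the products of $u_{i}$ with
monomials in the variables outside $J_{i-1}:u_{i}$. The supports of the
squarefree ones, if there are any, form an interval. In decreasing order of
$i$, these intervals are a filtration of $\Delta(f)$. Hence
$p\geq\lambda(\Delta(f))$.
\end{proof}

\section{Orthogonal forms}

An \emph{orthogonal DNF} of $f$ is a partition of $U(f)$ into intervals,
with no condition on their order. Its terms, which may involve negated
variables, are the indicator functions of the intervals. By Lemma
\ref{lem:dictionary}, a shellable DNF yields an orthogonal one of the same
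length.

The order is essential in Theorem \ref{thm:main}. Since $D$ is acyclic over
$\mathbb{R}$, the sum of its (augmented) boundary and coboundary maps is an
isomorphism from odd chains to even chains. A nonzero term of its
determinant partitions $D$ into intervals with two members each. Apply
Lemma \ref{lem:preimage} to these, and make each remaining false set an
interval by itself. We get a partition of $\Delta(f)$ with bottoms of size
at most $7j$. Thus for fixed $j$, the dual has an orthogonal DNF with only
$O(n^{7j})$ terms.

A different construction gives a superpolynomial gap between the two kinds
of form. Here the lower bound comes from homology, as in Forman's bounds
for decision trees \cite{F}.

Call a family $\cA$ \emph{convex} if it contains $[R,T]$ whenever it
contains $R\subseteq T$. For convex $\cA$, let $C(\cA)$ be the chain
complex over $\mathbb{F}_{2}$ with basis $\cA$, in which $\partial X$ is
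the sum of those sets $X\setminus\{v\}$, $v\in X$, that lie in $\cA$. Let
$b(\cA)$ be the total dimension of its homology. Then
$C(\cA\times\cB)=C(\cA)\otimes C(\cB)$. An interval has $b=1$ if it has one
member, and $b=0$ otherwise. The initial segments of a filtration span
subcomplexes of $C(\cA)$, so
\begin{equation}\label{eq:betti}
b(\cA)\leq\lambda(\cA).
\end{equation}

The next lemma is a homological form of a result of Ayzenberg \cite{A}.

\begin{lem}\label{lem:substitute}
Let $f$ and $g$ be positive functions on disjoint nonempty sets of
variables, and let $f'$ be obtained by substituting $g$ for one variable of
$f$. Then $b(U(f'))=b(U(f))\cdot b(U(g))$.
\end{lem}

\begin{proof}
Let $W$ be the variable set of $g$. Let $U_{0}\subseteq U_{1}$ be the true
sets of the functions obtained from $f$ by setting the chosen variable to
$0$ and to $1$. Then $U(f')$ is the disjoint union of
$U_{0}\times2^{W}$ and $(U_{1}\setminus U_{0})\times U(g)$. The first part
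is closed under supersets, so the second spans a subcomplex. The quotient
$C(U_{0})\otimes C(2^{W})$ is acyclic, and hence
$b(U(f'))=b(U_{1}\setminus U_{0})\cdot b(U(g))$. The case where $g$ is a
single variable shows that $b(U_{1}\setminus U_{0})=b(U(f))$.
\end{proof}

Let $h(x_{0},x_{1},x_{2},x_{3})=1$ when $2x_{0}+x_{1}+x_{2}+x_{3}\geq3$.
Let $h_{0}$ be a single variable, and obtain $h_{k}$ by substituting
disjoint copies of $h_{k-1}$ for the four variables of $h$. Savick\'y
\cite{Sa} and Kothari, Racicot-Desloges, and Santha \cite{KRS} used these
functions to separate decision trees from partitions into intervals, and
the upper bound below comes from their construction.

\begin{thm}\label{thm:orthogonal}
The function $h_{k}$ has an orthogonal DNF with $2^{3^{k}-1}$ terms, but
each of its shellable DNFs has at least $2^{(4^{k}-1)/3}$ terms.
\end{thm}

\begin{proof}
The family $U(h)$ is partitioned by the intervals
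\[
[01,012],\quad[02,023],\quad[03,013],\quad[123,0123],
\]
each of which fixes three variables. Since $h$ is self-dual, so is every
$h_{k}$. Thus if $U(h_{k-1})$ has a partition into $s$ intervals, then so
does $\Delta(h_{k-1})$, and $U(h_{k})$ has a partition into $4s^{3}$
intervals. Starting from $s=1$, this gives $2^{3^{k}-1}$.

The complex $\Delta(h)$ is the disjoint union of a point and the boundary
of a triangle. As the full simplex is acyclic,
$b(U(h))=b(\Delta(h))=2$. Four applications of Lemma \ref{lem:substitute}
give $b(U(h_{k}))=2\,b(U(h_{k-1}))^{4}$, so that
$b(U(h_{k}))=2^{(4^{k}-1)/3}$. Now use \eqref{eq:betti} and Lemma
\ref{lem:dictionary}.
\end{proof}

\section{A comment on upper bounds}

Although the bound $nm$ fails, the cost of dualizing is at most
quasi-polynomial. We use a theorem of Ehrenfeucht and Haussler \cite{EH}
(see also \cite{JRSW}): if a function of $n$ variables and its negation
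have DNFs with $N$ terms in all, where negated variables are allowed, then
it has a decision tree with $2^{O(\log n\,\log^{2}N)}$ leaves.

\begin{prop}\label{prop:upper}
If a nonconstant function $f$ of $n\geq2$ variables has a shellable DNF
with $m$ terms, then $f^{d}$ has one with
$2^{O(\log n\,\log^{2}(nm))}$ terms.
\end{prop}

\begin{proof}
We first recover the fact from \cite{BCEHIK} that $\Delta(f)$ has at most
$nm$ facets. Fix a filtration of $U(f)$ of length $m$, and a facet $F$ of
$\Delta(f)$. Let $[R,T]$ be the first interval containing a set of the form
$F\cup\{v\}$. If some $u\in T$ were outside $F\cup\{v\}$, then the true set
$F\cup\{u\}\subseteq T$ would also lie in $[R,T]$. This would force
$F\in[R,T]$, although $F$ is false. So $F=T\setminus\{v\}$, which leaves at
most $nm$ choices for $F$.

The negation of $f$ therefore has a DNF with at most $nm$ terms. The
theorem of Ehrenfeucht and Haussler, with Lemmas \ref{lem:dictionary} and
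\ref{lem:tree}, completes the proof.
\end{proof}

It remains to decide whether some bound $(nm)^{O(1)}$ holds. By Corollary
\ref{cor:gap}, the exponent of $m$ in such a bound would be at least $8/7$.
The homological method of Section 6 cannot help with this question, since
$b(\Delta(f))=b(U(f))\leq m$.

\end{document}
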